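\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The Densities of Reciprocals of Binary Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sets of nonnegative integers are reciprocals if the product of their generating functions is 1 modulo 2.
Cooper, Eichhorn, and O'Bryant asked which numbers occur as the density of the reciprocal of a finite set. We
show that the answer is $\QQ\cap[0,1]$. More generally, we classify the distributions of blocks of any fixed
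length in such reciprocals, and we find all pairs of densities of eventually periodic reciprocals. For the theta
series whose reciprocals were conjectured to have density 0, we prove that the density is 0 outside an explicit
finite union of residue classes, which Monsky had established in special cases. We also show that the
conjectured order of growth, $n/\log n$, is wrong for the reciprocal of the squares.
\end{abstract}

\section{Introduction}\label{sec:intro}

Modulo 2, two thirds of the coefficients of $1/(1+q+q^2)$ are nonzero. For $1/(1+q+q^4+q^6)$ the proportion is
$11/21$, and for most polynomials of small degree it is close to $1/2$. Can it be exactly $3/4$? Which
proportions are possible?

These questions belong to a more general problem. Identify a set $F\subseteq\NN=\{0,1,2,\dots\}$ with the series
$\sum_{n\in F}q^n\in\FF_2[[q]]$. If $0\in F$, then the series is invertible, and the set $\bar F$ corresponding
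to its inverse is the \emph{reciprocal} of $F$. One would like to know the density
\[
 \delta(\bar F):=\lim_{x\to\infty}\frac{|\bar F\cap[0,x]|}{x},
\]
when it exists. The motivating example is the set of pentagonal numbers, whose reciprocal is the set of $n$ with
an odd number of partitions. Parkin and Shanks~\cite{PS} conjectured that this set has density $1/2$, and
Wang~\cite{Wang} recently proved that it has $\gg x^{4/5}/\log x$ elements up to $x$.

Cooper, Eichhorn, and O'Bryant~\cite{CEO} began the study of reciprocals of general sets. The reciprocal of a
finite set is periodic, and so has rational density. They posed the problem of describing the densities that
arise, and asked about $3/4$ in particular. Anders~\cite{Anders} later found finite sets whose reciprocals have
densities tending to 1. Our first theorem solves the problem.

\begin{thm}\label{thm:densities}
A number is the density of the reciprocal of a finite set if and only if it lies in $\QQ\cap[0,1]$.
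\end{thm}

This follows from Theorem~\ref{thm:blocks}, which determines the possible frequencies of all blocks of $k$
consecutive coefficients. The reciprocal of a polynomial of degree greater than $k$ is a nonzero periodic
sequence containing $k$ consecutive zeros. We prove that these obvious properties account for every restriction
on its block frequencies.

The same construction shows that the density of a set imposes almost no condition on the density of its
reciprocal, even among eventually periodic sets.

\begin{thm}\label{thm:pairs}
There is an eventually periodic set $F$ containing $0$ with $\delta(F)=\alpha$ and $\delta(\bar F)=\beta$ if and
only if $\alpha,\beta\in\QQ\cap[0,1]$ and $(\alpha,\beta)\ne(1,1)$.
\end{thm}

The main conjecture of~\cite{CEO} concerns the sets
\[
 \Theta(c_1,c_2):=\Big\{c_1n+c_2\frac{n(n-1)}2\colon n\in\ZZ\Big\},
 \qquad 0\le 2c_1\le c_2,\quad \gcd(c_1,c_2)=1.
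\]
When $c_2\equiv2\pmod4$, it predicts that the reciprocal has density 0, and more precisely that its counting
function is asymptotic to $Cx/\log x$. For the squares $\Theta(1,2)$, Monsky~\cite{Monsky1} proved density 0
outside the class $15\bmod 16$. In~\cite{Monsky2} he proved density 0 in certain residue classes for certain
other values of $c_2$. His computations suggest that the density is 0 outside finitely many ``basic'' classes,
but positive inside them.

We prove a zero-density theorem of this kind for every $c_2=2\ell$ with $\ell\ge3$ odd. Let $\mathcal K_\ell$ be
the finite set of \emph{negative} integers of the form
\[
 -s^2+jm(m-2s),\qquad m\mid\ell,\quad 0<s<m/2,\quad \gcd(s,m)=1,\quad j\in\NN.
\]
Let $U_\ell$ be the union of the classes $\kappa \bmod 2^{\nu_2(\kappa)+3}$ over $\kappa\in\mathcal K_\ell$,
where $\nu_2$ is the 2-adic valuation. For prime $\ell$, these are Monsky's basic classes.

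\begin{thm}\label{thm:theta}
Let $c_2=2\ell$ with $\ell\ge3$ odd, and put $r=(c_1-\ell)/2$. There is an $\eta>0$ such that
\[
 \#\big\{n\le x\colon n\in\overline{\Theta(c_1,c_2)},\ \ell n-r^2\notin U_\ell\big\}
 =O\big(x/(\log x)^{\eta}\big).
\]
In particular, the upper density of $\overline{\Theta(c_1,c_2)}$ is at most the density of $U_\ell$, which is
less than $1$.
\end{thm}

For $c_2=6,10,14,18$, the resulting bounds are $1/8$, $5/32$, $7/32$, and $37/128$. In the other direction,
Proposition~\ref{prop:squares} shows that the conjectured asymptotic $Cx/\log x$ fails for the squares.

We fall short of the questions that motivated the subject. We do not determine the density inside $U_\ell$, we
do not decide whether the reciprocal of the squares has positive density, and we do not improve Wang's bound for
the partition function.

The rest of the paper is arranged as follows.
\begin{description}
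 \item[Section \ref{sec:notation}:] Fix notation and record a substitution formula.
 \item[Section \ref{sec:poly}:] Classify the block frequencies of reciprocals of polynomials.
 \item[Section \ref{sec:periodic}:] Prescribe the densities of a set and its reciprocal together.
 \item[Section \ref{sec:theta}:] Treat $\Theta(c_1,c_2)$ with $c_2\equiv2\pmod 4$, including the squares.
\end{description}

\section{Notation and a Substitution Formula}\label{sec:notation}

Until Section~\ref{sec:theta}, all polynomials and power series have coefficients in $\FF_2$. We write
$\delta(S)$ for the density of the set of exponents of a series $S$, and $\wt(P)$ for the number of terms of a
polynomial $P$. We often use the identity $P(q)^{2^a}=P(q^{2^a})$.

If $P(0)=1$, then $q$ is a unit in the finite ring $\FF_2[q]/(P)$. Hence there is a least $D\ge1$ with
$P\mid 1+q^D$, which we denote by $\ord(P)$. It is odd if $P$ is squarefree. Whenever $PP^*=1+q^D$ and
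$\deg P\ge1$, we have
\begin{equation}\label{eq:period}
 \frac1P=P^*\,(1+q^D+q^{2D}+\cdots),\qquad \delta(1/P)=\frac{\wt(P^*)}{D}.
\end{equation}

We identify a polynomial $A$ of degree less than $K$ with the binary word of length $K$ formed by its
coefficients.

\begin{lem}\label{lem:subst}
Suppose that $P(0)=1$ and $\deg A<K$. The coefficient sequence of $A(q)/P(q^K)$ is obtained from that of $1/P$
by replacing each $1$ with the word $A$ and each $0$ with the word $0^K$. Consequently,
\[
 \delta\Big(\frac{A(q)}{P(q^K)}\Big)=\frac{\wt(A)}{K}\,\delta(1/P).
\]
\end{lem}

\begin{proof}
If $1/P=\sum s_iq^i$, then $A(q)/P(q^K)=\sum s_iq^{iK}A(q)$, and the $i$th summand is supported in
$[iK,(i+1)K)$.
\end{proof}

The series in Lemma~\ref{lem:subst} is the reciprocal of a polynomial exactly when $A(q)$ divides $P(q^K)$. Our
task is to arrange this divisibility for an arbitrary word $A$, while keeping $\delta(1/P)$ close to 1 and
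\emph{independent of $A$}.

\section{Polynomials}\label{sec:poly}

Fix $k\ge1$. For a polynomial $P$ with $P(0)=1$ and a word $w\in\{0,1\}^k$, let $\mu_P(w)$ be the density of the
set of positions at which $w$ occurs in the coefficient sequence of $1/P$.

The de Bruijn graph has the words of length $k-1$ as vertices. Each word of length $k$ is an edge, directed from
its prefix to its suffix. We call a probability distribution $\mu$ on $\{0,1\}^k$ \emph{admissible} if
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
 \item its values are rational;
 \item $\mu(0u)+\mu(1u)=\mu(u0)+\mu(u1)$ for every word $u$ of length $k-1$;
 \item the edges $w$ with $\mu(w)>0$ form a connected subgraph;
 \item $0<\mu(0^k)<1$.
\end{enumerate}

\begin{thm}\label{thm:blocks}
A probability distribution on $\{0,1\}^k$ equals $\mu_P$ for some polynomial $P$ of degree greater than $k$ if
and only if it is admissible. In that case, $P$ may be chosen to be a multiple of any given polynomial $G$ with
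$G(0)=1$.
\end{thm}

Taking $k=1$ gives every rational density strictly between 0 and 1. The polynomials $1$ and $1+q$ give the
densities 0 and 1, and all densities are rational by~\eqref{eq:period}. Thus Theorem~\ref{thm:densities} follows
from Theorem~\ref{thm:blocks}.

In Subsection~\ref{sec:dense} we construct multiples of $(1+q)^2$ with very dense reciprocals. In
Subsection~\ref{sec:divisors} we use the repeated factor to acquire arbitrary divisors without changing the
density. We finish the proof in Subsection~\ref{sec:debruijn}.

\subsection{Dense reciprocals}\label{sec:dense}

We start from one of the families found by Anders~\cite{Anders}, and include a proof for completeness. Put
$\Phi(q)=1+q+q^2$.

\begin{lem}\label{lem:anders}
Let $Z=2^t$ with $t\ge2$ even, and let $T=1+q^Z+q^{Z+1}$. Then $\Phi\mid T$, and
\[
 \delta\Big(\frac1{(1+q)T}\Big)=\frac{4^t-3^t+2^t}{4^t+2^t+1}.
\]
\end{lem}

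\begin{proof}
Since $Z\equiv1\pmod3$, we have $T\equiv\Phi\pmod{1+q^3}$, so $\Phi\mid T$. Write $T=1+u$ with $u=q^Z(1+q)$, and
put $D=Z^2+Z+1$. Then
\[
 T\cdot\big(1+u+\dots+u^{Z-1}+q^{Z^2}\big)=1+q^{Z^2}(1+q^Z)+q^{Z^2}T=1+q^D,
\]
and therefore
\[
 \frac{1+q^D}{(1+q)T}=\sum_{n=0}^{Z^2-1}q^n+\sum_{i=1}^{Z-1}q^{iZ}(1+q)^{i-1}.
\]
The summands of the second sum have disjoint supports in $[0,Z^2)$. If $j$ has $b$ ones in its binary expansion,
then $\wt((1+q)^j)=2^b$. These weights add up to $3^t$ over $0\le j<Z$, and the weight for $j=Z-1$ is $2^t$. The
right-hand side therefore has $4^t-(3^t-2^t)$ terms, and we apply~\eqref{eq:period}.
\end{proof}

These polynomials are divisible by $1+q$ only once. Our next proposition supplies a second factor.

\begin{prop}\label{prop:double}
For every $\epsilon>0$, there is a polynomial $R$ with $R(0)=1$, $(1+q)^2\mid R$, and $\delta(1/R)>1-\epsilon$.
\end{prop}

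\begin{proof}
Choose $T$ as in Lemma~\ref{lem:anders} so that $S=1/((1+q)T)=\sum s_iq^i$ has density greater than
$1-\epsilon/3$. Choose $M=2^a>3/\epsilon$ with $a\ge3$, and put $h=M/4$. Repeatedly squaring $3^2=1+8$ shows that
$3^h\equiv1+M\pmod{2M}$.

For $0\le j<h$, choose a positive integer $w_j\equiv3^j\pmod M$ that is not divisible by 3, and set
\[
 E=\prod_{j=0}^{h-1}\Phi(q^{w_j}).
\]
Modulo $1+q^M$, we have
\begin{equation}\label{eq:E}
 E\equiv\prod_{j=0}^{h-1}\Phi(q^{3^j})=\sum_{n=0}^{3^h-1}q^n\equiv q+q^2+\dots+q^{M-1}.
\end{equation}
Indeed, the interval $[0,3^h)$ meets each nonzero class modulo $M$ an odd number of times, and meets the zero
class an even number of times.

Put $w=\prod_j w_j$ and $K=2^bw$, where $b\ge a$ is so large that $\deg E<\min\{1,\epsilon/3\}K$. Since
$3\nmid w/w_j$, each $\Phi(q^{w_j})$ divides $\Phi(q^w)$. As $h\le2^b$, it follows that $E$ divides
$\Phi(q^w)^{2^b}=\Phi(q^K)$, which in turn divides $T(q^K)$. Thus
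\[
 R:=(1+q^M)\,\frac{T(q^K)}{E}
\]
is a polynomial divisible by $(1+q)^M$. Its reciprocal is
\[
 \frac1R=A(q)\,S(q^K)=\sum_{i\ge0}s_iq^{iK}A(q),\qquad\text{where } A=E\cdot\frac{1+q^K}{1+q^M}.
\]

Here $A$ is a polynomial of degree less than $K+\deg E$, and $A\equiv E/(1+q^M)\pmod{q^K}$. Suppose that
$\deg E\le n<K$. By~\eqref{eq:E}, the coefficient of $q^n$ in $A$ is 1 if and only if $M\nmid n$. Moreover, only
the $i$th summand contributes to the coefficient of $q^{iK+n}$ in $1/R$. Hence
\[
 \delta(1/R)\ge\delta(S)\Big(1-\frac1M-\frac{\deg E}{K}\Big)>1-\epsilon. \qedhere
\]
\end{proof}

\subsection{Prescribed divisors}\label{sec:divisors}

Repeating every coefficient of a series $n$ times does not change its density. For the series $1/R$ just
constructed, this operation also puts a factor $1+q^n$ into the denominator.

\begin{lem}\label{lem:stretch}
Suppose that $R(0)=1$ and $(1+q)^2\mid R$. For $n\ge1$, define
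\[
 R_n:=(1+q)\,\frac{R(q^n)}{1+q^n}.
\]
Then $R_n$ is a polynomial divisible by $1+q^n$, and $\delta(1/R_n)=\delta(1/R)$. If $n$ is odd, then $1+q$ has
the same multiplicity in $R_n$ as in $R$.
\end{lem}

\begin{proof}
The first claim holds because $(1+q^n)^2\mid R(q^n)$. The second is Lemma~\ref{lem:subst} with $K=n$ and
$A=1+q+\dots+q^{n-1}$. The third holds because $1+q$ divides $1+q^n$ exactly once when $n$ is odd.
\end{proof}

\subsection{Circuits in the de Bruijn graph}\label{sec:debruijn}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Suppose first that $\deg P=d>k$, and write $PP^*=1+q^D$. By~\eqref{eq:period}, one period of $1/P$ traces a
closed walk of length $D$ in the de Bruijn graph. This gives (i), (ii), and (iii). Since $\deg P^*=D-d$, each
period begins with a 1 and ends with $d-1\ge k$ zeros. This gives (iv).

Now let $\mu$ be admissible. Replacing $G$ with a multiple, we may assume that $\deg G>k$. By
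Proposition~\ref{prop:double}, there is a multiple $R$ of $(1+q)^2$ for which the rational number
$\lambda:=\delta(1/R)$ exceeds $1-\mu(0^k)$. Let $\mu_0$ be the point mass at $0^k$, and define $\nu$ by
\[
 \mu=\lambda\nu+(1-\lambda)\mu_0 .
\]
Then $\nu$ is a rational probability distribution with the same support as $\mu$. It satisfies (ii), because the
edge $0^k$ is a loop.

Let $K$ be a common denominator for the values of $\nu$, and take $K\nu(w)$ copies of each edge $w$. The
resulting directed multigraph is connected, and the indegree of each vertex equals its outdegree. It therefore
has an Eulerian circuit. The circuit spells a cyclic word of length $K$ in which each $w$ occurs exactly
$K\nu(w)$ times. This cyclic word contains both $0^k$ and a 1, so we can cut it to obtain a word $A$ that begins
with 1 and ends with $k$ zeros.

Regard $A$ as a polynomial, and put $n=\ord(AG)$. By Lemma~\ref{lem:stretch}, $R_n(q^K)$ is divisible by
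$1+q^{nK}$, and hence by $AG$. Thus
\[
 P:=R_n(q^K)/A(q)
\]
is a polynomial divisible by $G$.

By Lemmas~\ref{lem:subst} and~\ref{lem:stretch}, the coefficient sequence of $1/P$ is a concatenation of copies
of $A$ and $0^K$, in the proportions $\lambda$ and $1-\lambda$. Both words end with $k$ zeros. Apart from the
start of the sequence, the $K$ blocks of length $k$ that end within a copy of $A$ are therefore the cyclic blocks
of $A$, and those that end within a copy of $0^K$ all equal $0^k$. Hence
$\mu_P=\lambda\nu+(1-\lambda)\mu_0=\mu$.
\end{proof}

\section{Eventually periodic sets}\label{sec:periodic}

A set containing 0 is eventually periodic exactly when its series is a quotient $Q/P$ of polynomials with
constant term 1. If $P\equiv1\pmod Q$, then the reciprocal $P/Q$ differs from $1/Q$ by a polynomial. We may
therefore fix $Q$ first, and then adjust the density of $Q/P$ within this congruence condition.

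\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Both $F$ and $\bar F$ are eventually periodic, so their densities are rational. An eventually periodic set of
density 1 is cofinite, so its series has a pole at $q=1$. This cannot hold for both a rational function and its
reciprocal.

For the converse, symmetry allows us to assume that $\alpha<1$. Theorem~\ref{thm:densities} provides a polynomial
$Q$ with $\delta(1/Q)=\beta$, which settles the case $\alpha=0$. Suppose that $0<\alpha<1$. By
Proposition~\ref{prop:double}, choose $R$ with $\lambda:=\delta(1/R)>\alpha$ in which $1+q$ has multiplicity
$m\ge2$. Put $\rho=\alpha/\lambda$. Let $e$ be a power of 2 with $1/e<1-\rho$, and let $D$ be a common multiple
of $e$ and $\ord(Q)$ such that $\rho D$ is an even integer.

\paragraph{Choosing a word.}
Put $W_0=Q\cdot(1+q^D)^m$. Write $S(q^e)$ for the sum of those terms of $W_0$ whose exponents are divisible by
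$e$, so that $S(0)=1$. Let $L=\ord\big(W_0\,S\,(1+q^D)\big)$, which is a multiple of $D$. Let $K$ be a large odd
multiple of $D$.

There are $(1-1/e)K/2-O(1)$ integers $i$ such that
\[
 \deg W_0<i<K-L,\qquad e\nmid i,\qquad \lfloor i/L\rfloor\text{ is even}.
\]
Both $\rho K$ and $\wt(W_0)$ are even, the latter because $W_0(1)=0$. For large $K$ we can therefore choose a set
$I$ of exactly $(\rho K-\wt(W_0))/2$ such integers. The polynomial
\[
 W:=W_0+(1+q^L)\sum_{i\in I}q^i
\]
has degree less than $K$ and weight $\rho K$. By the choice of $L$, we have $W=W_0A$ for a polynomial $A$ with
$A(0)=1$ and
\begin{equation}\label{eq:A}
 A\equiv1\pmod{S\cdot(1+q^D)}.
\end{equation}

Suppose that $\pi$ is irreducible and that $\pi^e=\pi(q^e)$ divides $A$. Then $\pi(q^e)$ divides $W$, and so it
divides the sum of the terms of $W$ with exponents divisible by $e$. That sum is $S(q^e)=S^e$, so $\pi\mid S$,
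contrary to~\eqref{eq:A}. Thus every irreducible factor of $A$ has multiplicity less than $e$. It follows that
$A\mid(1+q^n)^e$ for some odd $n$, and so $A\mid 1+q^{nK}$.

\paragraph{Choosing the denominator.}
By Lemma~\ref{lem:stretch}, $R_n=(1+q)^mV$ with $V(1)=1$. Moreover, $R_n(q^K)$ is divisible by both of the
coprime polynomials $A$ and $(1+q^D)^m$. Define the polynomial
\[
 P:=\frac{R_n(q^K)}{(1+q^D)^mA}.
\]
Since $K/D$ is odd,
\[
 PA=\Big(\frac{1+q^K}{1+q^D}\Big)^mV(q^K)\equiv1\pmod{1+q^D}.
\]
Together with~\eqref{eq:A}, this shows that $P\equiv1$ modulo $1+q^D$, and hence modulo $Q$. Therefore
$\delta(P/Q)=\delta(1/Q)=\beta$. On the other hand, $Q/P=W(q)/R_n(q^K)$ has density $\rho\lambda=\alpha$ by
Lemmas~\ref{lem:subst} and~\ref{lem:stretch}.
\end{proof}

\section{Theta functions}\label{sec:theta}

In this section, series have complex coefficients. Let $\ell$ and $r$ be as in Theorem~\ref{thm:theta}, so that
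$\gcd(r,\ell)=1$ and $|r|<\ell/2$. For $\tau$ in the upper half-plane, put $\mathbf e(z)=\exp(2\pi iz)$,
$q=\mathbf e(\tau/\ell)$, and
\[
 \theta_r(\tau)=\sum_{n\equiv r\ (\mathrm{mod}\ \ell)}q^{n^2},
 \qquad \theta(\tau)=\sum_{n\in\ZZ}\mathbf e(n^2\tau).
\]
We have $c_1n+\ell n(n-1)=((\ell n+r)^2-r^2)/\ell$, and distinct $n$ give distinct values. Thus $1/\theta_r$ has
integer coefficients, and $n\in\overline{\Theta(c_1,2\ell)}$ if and only if the coefficient of $q^{\ell n-r^2}$
in $1/\theta_r$ is odd.

We shall show that deleting the exponents in $U_\ell$ from $1/\theta_r$ leaves a series congruent modulo 2 to a
holomorphic modular form. The deletion removes the poles at some cusps, and an eta-quotient congruent to 1
removes the others. This strategy is due to Ahlgren and Ono~\cite{AO} and Treneer~\cite{Treneer}, who used it
for odd primes.

We need four classical facts. Define
\[
 \vartheta_{u,v}(z)=\sum_{n\in\ZZ}\mathbf e\big(\tfrac12(n+u)^2z+(n+u)v\big)
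 \qquad (u,v\in\QQ),
\]
so that $\theta_r(\tau)=\vartheta_{r/\ell,0}(2\ell\tau)$. For $\gamma=\mat abcd\in\Gamma_0(4)$, put
$j(\gamma,\tau)=\theta(\gamma\tau)/\theta(\tau)$. This is a nonzero constant multiple of $(c\tau+d)^{1/2}$.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
 \item By the triple product identity, $\theta_r$ has no zeros in the upper half-plane.
 \item If $\mat ABCD\in\Gamma(2)$, then
  $\vartheta_{u,v}\big(\frac{Az+B}{Cz+D}\big)$ is a nonzero constant multiple of
  $(Cz+D)^{1/2}\,\vartheta_{Au+Cv,\,Bu+Dv}(z)$; see~\cite[Chapter 2]{FK}.
 \item If $\gamma\in\Gamma_0(4\ell)$, then
  $\theta_r(\gamma\tau)=\mathbf e(abr^2/\ell)\big(\frac{\ell}{d}\big)j(\gamma,\tau)\theta_{ar}(\tau)$. If $M$ is a
  power of 4 and $\gamma\in\Gamma_0(4M)$, then $\theta(M\gamma\tau)=j(\gamma,\tau)\theta(M\tau)$.
  See~\cite[Proposition 2.1]{Shimura}.
 \item (Serre~\cite[Th\'eor\`eme 4.7]{Serre}) Suppose that $\sum b_nq^n\in\ZZ[[q]]$ is a holomorphic modular form
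  of positive integer weight on a congruence subgroup. Then the number of $n\le x$ with $b_n$ odd is
  $O(x/(\log x)^\eta)$ for some $\eta>0$.
\end{enumerate}

Let $M>2\ell^2$ be a power of 4, and put $N=4M^2$. Define
\[
 \Gamma^*=\big\{\mat abcd\in\Gamma_0(N)\colon d\equiv1\ (\mathrm{mod}\ 4)\big\},\qquad
 \Gamma=\Gamma^*\cap\Gamma(\ell),\qquad
 f(\tau)=\frac{\theta(M\tau)}{\theta_r(\tau)}.
\]
By (a) and (c), $f$ is holomorphic in the upper half-plane and invariant under $\Gamma$. As a quotient of modular
forms, it is meromorphic at the cusps. It has integer coefficients, and $f\equiv1/\theta_r\pmod2$. Our first
lemma explains the definition of $\mathcal K_\ell$.

\begin{lem}\label{lem:poles}
If $\gamma\in\Gamma^*$, then $f\circ\gamma$ is a Laurent series in $q$ whose negative exponents all lie in
$\mathcal K_\ell$.
\end{lem}

\begin{proof}
Write $\gamma=\mat abcd$ and $m=\gcd(c,\ell)$. There is a factorization into integer matrices
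\[
 \begin{pmatrix}\ell a&\ell b\\c&d\end{pmatrix}
 =\begin{pmatrix}\ell a/m&b'\\c/m&d'\end{pmatrix}\begin{pmatrix}m&b_0\\0&\ell/m\end{pmatrix},
\]
where the first factor has determinant 1. Put $\sigma=m(m\tau+b_0)/\ell$. Then $2\ell\gamma\tau$ is the image of
$2\sigma$ under $\mat{\ell a/m}{2b'}{c/(2m)}{d'}$, which lies in $\Gamma(2)$. Also
$(c/m)\sigma+d'=(c\tau+d)m/\ell$. By (b), the quotient $\theta_r(\gamma\tau)/j(\gamma,\tau)$ is a nonzero
constant multiple of
\[
 \psi:=\vartheta_{ar/m,\,2b'r/\ell}(2\sigma)=\sum_{n\equiv ar\ (\mathrm{mod}\ m)}\xi_nq^{n^2},
 \qquad |\xi_n|=1.
\]
By (c), $f\circ\gamma$ is a constant multiple of $\theta(M\tau)/\psi$.

If $m=1$, then $\psi$ has a nonzero constant term, and there are no negative exponents. If $m>1$, then
$\gcd(ar,m)=1$. The values of $|n|$ in the sum are then $s<m-s<m+s<\cdots$, each occurring once, where $0<s<m/2$
and $\gcd(s,m)=1$. Thus, for nonzero constants $\xi$ and $\xi'$,
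\[
 \psi=\xi q^{s^2}\big(1-\xi'q^{m(m-2s)}+O(q^{m(m+2s)})\big).
\]
Since $m(m+2s)>s^2$, the negative exponents of $1/\psi$ have the form $-s^2+jm(m-2s)$. Multiplication by
$\theta(M\tau)=1+O(q^{\ell M})$ introduces no others.
\end{proof}

Let $\chi$ be the indicator function of $\ZZ\setminus U_\ell$. Since $|\kappa|<\ell^2/4$ for
$\kappa\in\mathcal K_\ell$, the function $\chi$ has period $M$, and $\chi(0)=1$. Since odd squares are 1 modulo
8, we have $\chi(d^2n)=\chi(n)$ for odd $d$. For $g=\sum b_nq^n$, write $g^\chi=\sum\chi(n)b_nq^n$.

\begin{lem}\label{lem:twist}
If $\gamma\in\Gamma^*$, then $f^\chi\circ\gamma=(f\circ\gamma)^\chi$.
\end{lem}

\begin{proof}
Write $\chi(n)=\sum_{t=0}^{M-1}\hat\chi(t)\mathbf e(nt/M)$, so that
\begin{equation}\label{eq:twist}
 f^\chi(\tau)=\sum_{t=0}^{M-1}\hat\chi(t)f(\tau+\ell t/M).
\end{equation}
For $\gamma=\mat abcd$, define $\gamma_t=\mat{1}{\ell t/M}{0}{1}\,\gamma\,\mat{1}{-\ell d^2t/M}{0}{1}$. Using
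$ad-bc=1$, we find
\[
 \gamma_t=\begin{pmatrix}a+\ell tc/M&\ b-\ell tbdc/M-\ell^2t^2d^2c/M^2\\ c&d-\ell td^2c/M\end{pmatrix}.
\]
As $4M^2\mid c$, this matrix lies in $\Gamma^*$ and is congruent to $\gamma$ modulo $\ell$. Hence
$\gamma_t\gamma^{-1}\in\Gamma$, and $f\circ\gamma_t=f\circ\gamma$. It follows that
\[
 f^\chi(\gamma\tau)=\sum_{t=0}^{M-1}\hat\chi(t)\,(f\circ\gamma)(\tau+\ell d^2t/M).
\]
The right-hand side is obtained from $f\circ\gamma$ by multiplying the coefficient of $q^n$ by
$\chi(d^2n)=\chi(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
By~\eqref{eq:twist}, $f^\chi$ is holomorphic in the upper half-plane and meromorphic at the cusps. By
Lemma~\ref{lem:twist}, it is invariant under $\Gamma$. Every cusp $a/c$ in lowest terms with $N\mid c$ equals
$\gamma\infty$ for some $\gamma\in\Gamma^*$. Since $\chi$ vanishes on $\mathcal K_\ell$, Lemmas~\ref{lem:poles}
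and~\ref{lem:twist} show that $f^\chi$ is holomorphic at all such cusps.

Let $\Delta(\tau)=\mathbf e(\tau)\prod_{n\ge1}(1-\mathbf e(n\tau))^{24}$, and put
\[
 H(\tau)=\Delta(N\tau/2)^2/\Delta(N\tau).
\]
This has weight 12 on $\Gamma_0(N)$, has integer coefficients, and is congruent to 1 modulo 2. Its order at the
cusp $a/c$ is a positive multiple of
\[
 4\gcd(c,N/2)^2-\gcd(c,N)^2,
\]
which is zero if $N\mid c$ and positive otherwise.

For a sufficiently large integer $h$, the product $f^\chi H^h$ is therefore a holomorphic modular form of weight
$12h$ on $\Gamma$. It has integer coefficients and is congruent to $(1/\theta_r)^\chi$ modulo 2. Serre's theorem
(d) gives the stated estimate.

Finally, the map $n\mapsto\ell n-r^2$ permutes the classes modulo $M$, which gives the bound on the upper
density. The density of $U_\ell$ is less than 1 because $\chi(0)=1$.
\end{proof}

\subsection{The squares}

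Let $S=\Theta(1,2)$ be the set of squares. Monsky~\cite{Monsky1} used Gauss's theorem on sums of three squares to
show that $\bar S$ has density 0 in the class $3\bmod 8$. The same connection shows that this class already
contains more elements of $\bar S$ than Conjecture 1.1 of~\cite{CEO} allows.

\begin{prop}\label{prop:squares}
$\displaystyle\lim_{x\to\infty}\frac{|\bar S\cap[0,x]|}{x/\log x}=\infty$.
\end{prop}

\begin{proof}
Let $n\equiv3\pmod8$. By~\cite[Section 6.1]{CEO}, we have $n\in\bar S$ if and only if the number $t(n)$ of
solutions of
\[
 n=a^2+2b^2+8c^2,\qquad a,b,c\in\NN,
\]
is odd. In every solution, $a$ and $b$ are odd.

Take $n=pp'$, where $p\equiv5$ and $p'\equiv7\pmod8$ are primes with $\big(\frac{p'}p\big)=-1$. Since $-2$ is not
a square modulo $p$, the number $n$ is not of the form $a^2+2b^2$. Hence $c>0$, and the map
$(a,b,c)\mapsto(a,|b-2c|,b+2c)$ is a bijection onto the solutions of $n=a^2+u^2+v^2$ in positive odd integers
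with $u<v$. To invert it, note that exactly one of $(v\pm u)/2$ is odd.

In any representation of $n$ as a sum of three squares, the squares are odd and distinct. So $n$ has $16\,t(n)$
such representations, counting signs and order. By Gauss's theorem, this number equals $24\,h(-n)$, where $h(-n)$
is the class number of $\QQ(\sqrt{-n})$. By the theorem of R\'edei and Reichardt~\cite{RR}, the condition
$\big(\frac{p'}p\big)=-1$ implies that $h(-pp')\equiv2\pmod4$. Thus $t(n)=3h(-n)/2$ is odd, and $n\in\bar S$.

For fixed $p$, the permitted $p'$ make up a union of residue classes containing one eighth of the primes. By the
prime number theorem for arithmetic progressions, for every $y$ we have
\[
 \liminf_{x\to\infty}\frac{|\bar S\cap[0,x]|}{x/\log x}
 \ge\frac18\sum_{\substack{p\le y\\ p\equiv5\ (\mathrm{mod}\ 8)}}\frac1p .
\]
The right-hand side tends to infinity with $y$.
\end{proof}

\end{document}
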